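# The spectral radius of graphs without trees of specified order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu(G)$ be the spectral radius of a graph $G$, and let $S_{n,k}=K_k\vee\overline K_{n-k}$. We show that for all large $k$ and every $n$, a graph $G\ne S_{n,k}$ of order $n$ with $\mu(G)>2k$ and $\mu(G)\ge\mu(S_{n,k})$ contains all trees of order $2k+2$. We prove the corresponding sharp statement for trees of order $2k+3$. Thus, for large $k$, the two parts of the spectral Erdős–Sós theorem hold from $n=3k+3$ and $n=3k+6$ on, and these thresholds are best possible. For every $k\ge1$ we show that $n\ge500k$ suffices.

## 1 Introduction

What spectral radius forces a graph of order $n$ to contain a path of order $t$, or even all trees of order $t$? To study these questions, put
$$h_t(n)=\max\{\mu(G):|G|=n,\ P_t\not\subset G\},$$
$$\tau_t(n)=\max\{\mu(G):|G|=n,\ T\not\subset G\text{ for some tree }T\text{ of order }t\}.$$
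Let $S_{n,k}^+$ be $S_{n,k}$ with one edge added.

#### Earlier work on $h_t(n)$

Nikiforov [9] proved that $S_{n,k}$ and $S^+_{n,k}$ are the only extremal graphs for $P_{2k+2}$ and $P_{2k+3}$, respectively, when $n\ge2^{4k}$. Gao and Hou [4] lowered the threshold to $13k^2$. Ai, Lei, Ning and Shi [1] lowered it to $3t$, and for every $n$ they reduced the problem to a list of explicit graphs. Their method rests on the Kelmans operation, which does not preserve the absence of a general tree.

#### Earlier work on $\tau_t(n)$

Nikiforov conjectured that for large $n$ his theorem extends from paths to all trees. This was proved by Cioabă, Desai and Tait [2], whose argument needs $n\ge k^{\Omega(k)}$. For the companion problem on even cycles, Kuang, Liu, Sun, Wang and Zeng [8] recently obtained a threshold $Ck$ for large $k$. We know of no earlier linear threshold for trees.

#### The value of $\tau_t(n)$

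We determine $\tau_t(n)$ for all large $t$ and **all** $n\ge t$:
$$\tau_{2k+2}(n)=\max\{2k,\mu(S_{n,k})\},\qquad \tau_{2k+3}(n)=\max\{2k+1,\mu(S^+_{n,k})\}.\tag{1}$$
In particular, $\tau_t(n)=h_t(n)$. We also prove (1) for every $k$ when $n\ge500k$, so only finitely many pairs $(k,n)$ remain undecided.

Section 2 states the results, Section 3 proves them, and Section 4 discusses the remaining pairs.

## 2 Main results

We write:

- $\Gamma(u)$ for the neighborhood of $u$, and $\Gamma(U)$ for $\bigcup_{u\in U}\Gamma(u)$;
- $d(u)$ for the degree of $u$, $d_U(u)$ for $|\Gamma(u)\cap U|$, and $\delta(G)$ for the minimum degree;
- $e(U)$ for the number of edges within $U$, and $e(U,W)$ for the number between disjoint sets $U$ and $W$;
- $x(U)$ for $\sum_{u\in U}x_u$, and $z^+$ for $\max\{z,0\}$.

A *Perron vector* of $G$ is a nonnegative eigenvector for $\mu(G)$.

### 2.1 Lower bounds on $\tau_t(n)$

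The graph $K_{t-1}\cup\overline K_{n-t+1}$ has spectral radius $t-2$ and contains no tree of order $t$. Also, $P_{2k+2}\not\subset S_{n,k}$ and $P_{2k+3}\not\subset S^+_{n,k}$. These examples give the lower bounds in (1).

The spectral radii of $S_{n,k}$ and $S_{n,k}^+$ are, respectively, the largest roots of
$$\mu(\mu-k+1)=k(n-k)\qquad\text{and}\qquad \mu-k+1=\frac{2k}{\mu-1}+\frac{k(n-k-2)}{\mu}.$$
Hence, for $k\ge2$, we have $\mu(S_{n,k})>2k$ exactly when $n\ge3k+3$, and $\mu(S^+_{n,k})>2k+1$ exactly when $n\ge3k+6$.

### 2.2 Upper bounds on $\tau_t(n)$

**Theorem 1.** *There is $k_0$ such that the following holds for every $k\ge k_0$, every $n\ge 2k+2$, and every graph $G$ of order $n$.*

*(a) If $\mu(G)>2k$ and $\mu(G)\ge\mu(S_{n,k})$, then either $G=S_{n,k}$ or $G$ contains every tree of order $2k+2$.*

*(b) If $\mu(G)>2k+1$ and $\mu(G)\ge\mu(S^+_{n,k})$, then either $G=S^+_{n,k}$ or $G$ contains every tree of order $2k+3$.*

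By Section 2.1, the first hypothesis is redundant for $n\ge3k+3$ in (a) and for $n\ge3k+6$ in (b). It cannot be dropped for any smaller $n$.

**Theorem 2.** *Statements (a) and (b) hold for every $k\ge1$ and every $n\ge500k$.*

## 3 Proofs

Throughout, $t=2k+2+\theta$ with $\theta\in\{0,1\}$. We put $S=S_{n,k}$ if $\theta=0$, and $S=S^+_{n,k}$ if $\theta=1$. The letter $T$ denotes a tree of order $t$ with color classes $X,Y$, where $|X|\le|Y|$. Thus $|X|\le k+1$.

To embed a tree *greedily* is to root it, treat parents before children, and send each vertex to an unused neighbor of its parent's image.

We prove Theorem 2 first. We then show that a counterexample to Theorem 1 either is close to $S_{n,k}$ or has a subgraph of minimum degree almost $t$, and we exclude both possibilities.

### 3.1 Some known facts

The first fact is the Erdős–Sós theorem, whose proof was found by GPT-6 Astra.

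**Fact 3** ([12], [13]). *If $T\not\subset G$, then $G$ has at most $(t-2)|G|/2$ edges.*

**Fact 4** (Davoodi, Piguet, Řada and Sanhueza-Matamala [3, Theorem 1.3]). *For all $\eta,q>0$ there is $n_0$ with the following property. Let $n\ge n_0$ and $m\ge qn$. If a graph of order $n$ has minimum degree at least $(1+\eta)m/2$ and at least $\eta n$ vertices of degree at least $(1+\eta)m$, then it contains every tree with $m$ edges.*

**Fact 5** (Nikiforov [9]). *Let $G$ have order $n$, minimum degree $\delta$ and spectral radius $\mu>0$. If $\sigma=x_u$ is the least entry of a unit Perron vector, then*
$$\sigma^2\le\frac{\delta}{\mu^2+\delta n-\delta^2},\qquad \mu(G-u)\ge\mu\,\frac{1-2\sigma^2}{1-\sigma^2}.$$

We also use the regularity lemma, Hall's theorem with its defect form, and standard concentration inequalities. Note that changing $m$ edges changes the adjacency matrix by at most $\sqrt{2m}$ in operator norm.

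### 3.2 Lemmas for the proof of Theorem 2

Let $\mu=\mu(G)$, let $x$ be a Perron vector, and let $A$ consist of $k$ vertices with the largest entries. Scale $x$ so that $x(A)=k$, and put
$$B=V(G)\setminus A,\quad N=n-k,\quad D=kN-e(A,B),\quad R=\sum_{v\in B}(\mu x_v-k)^+.\tag{2}$$
Thus $D$ counts the missing edges between $A$ and $B$. Let $U_y=\{u:x_u>y\}$.

**Lemma 6.** *If $\mu\ge\mu(S_{n,k})$, then $D\le R$. Moreover, every vertex $v$ satisfies*
$$(\mu x_v-k)^+\le\int_0^1(d_{U_y}(v)-k)^+\,dy\le(d(v)-k)^+.\tag{3}$$

*Proof.* Summing the eigenvalue equations over $A$ gives $k(\mu-k+1)\le\sum_{v\in B}d_A(v)x_v$. Hence
$$k^2N\le k\mu(\mu-k+1)\le\sum_{v\in B}d_A(v)\,\mu x_v\le k(kN-D)+kR,$$
so $D\le R$.

For (3), subtract $k=\int_0^\infty\min\{k,|U_y|\}\,dy$ from $\mu x_v=\int_0^\infty d_{U_y}(v)\,dy$, and note that $U_y\subset A$ for $y\ge1$. ∎

**Lemma 7.** *If $T\not\subset G$ and $P,Q$ are disjoint vertex sets with $|P|\ge k$, then*
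$$\sum_{v\in Q}(d_P(v)-k)^+\le(t-2)(|P|-k).$$

*Proof.* We use induction on $|P|$. We may assume that $Q'=\{v\in Q:d_P(v)>k\}$ is nonempty. Some vertex of $P$ has at most $t-2$ neighbors in $Q'$, as otherwise we could greedily embed $X$ in $P$ and $Y$ in $Q'$. Removing this vertex lowers the sum by at most $t-2$. ∎

**Lemma 8.** *Let $m\ge2$. Every tree with more than $m$ vertices has a vertex $r$ and a union $\Pi$ of at most $m$ components of the tree minus $r$ such that $m\le|\Pi|\le2m-2$.*

*Proof.* Root the tree, and take a deepest vertex $r$ with at least $m$ proper descendants. Each branch below $r$ has at most $m$ vertices. If one has exactly $m$, take it. Otherwise collect branches until their total order first reaches $m$. ∎

The next lemma is the main step toward Theorem 2.

**Lemma 9.** *If $T\not\subset G$ and $N>t$, then $e(B)\le 6D/(1-t/N)+\theta$.*

*Proof.* For $s\ge0$, let $A_s\subset A$ and $B_s\subset B$ be the largest sets such that every vertex of $B_s$ has at least $s$ neighbors in $A_s$, and every vertex of $A_s$ has at least $t$ neighbors in $B_s$. These pairs are nested, and $B_0=B$. For $v\in B$ put
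$$s(v)=\max\{s:v\in B_s\},\qquad \ell_v=k-s(v),$$
and let $s^*=\max_v s(v)$.

We can obtain the pairs successively by deleting vertices of too small degree. When deleted, a vertex $v\in B$ has at most $s(v)$ remaining neighbors in $A$, and a vertex of $A$ has fewer than $t$ in $B$. In the last round, stop when $B$ is exhausted or only $s^*$ vertices of $A$ remain. Counting edges gives
$$e(A,B)\le\sum_{v\in B}s(v)+t(k-s^*).$$
Since $k-s^*\le\ell(B)/N$, we obtain $\ell(B)\le D/(1-t/N)$. It remains to show that $e(B)\le6\ell(B)+\theta$.

*Edges within $B\setminus B_k$.* Suppose there are more than $5\ell(B)$ of them. Take a minimal $F\subset B\setminus B_k$ with $e(F)>5\ell(F)$. Let $v_0\in F$ minimize $\ell_v$, and put $i=\ell_{v_0}\ge1$ and $s=k-i$. By minimality,
$$\delta(G[F])\ge5i+1\ge4i+2.$$
Fact 3 and $t-2\le 3k$ give $\ell(F)<0.3k|F|$, so $|A_s|\ge s>0.7k$. Each $v\in F$ misses at most $\ell_v$ vertices of $A$. Hence some $a\in A_s$ has more than $\frac47|F|\ge\frac47(5i+2)\ge2i+2$ neighbors in $F$.

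Apply Lemma 8 to $T$ with $m=t-2s-1\le2i+2$. Then $|\Pi|\le4i+2$, and $T-\Pi$ has at most $2s+1$ vertices. So one color class $Z$ of $T-\Pi$ has at most $s$ vertices.

Map $r$ to $a$ if $r\in Z$, and to $v_0$ otherwise. Embed $\Pi$ greedily in $F$, starting with the neighbors of $r$. Then embed the rest greedily, with $Z$ in $A_s$ and the other class in $B_s$. This gives $T\subset G$, a contradiction.

*Edges meeting $B_k$.* Here we use observations from [2]. If $B_k\neq\emptyset$, then $|B_k|\ge t$ and $B_k$ is completely joined to $A$, so $|X|=k+1$. The degrees in $X$ sum to $t-1$, so some vertex of $X$ has degree at most $2$. No $w\in B$ has two neighbors in $B_k$, since otherwise we could map that vertex to $w$, the rest of $X$ to $A$, and $Y$ to $B_k$. Thus
$$e(B_k,B\setminus B_k)\le|B\setminus B_k|\le\ell(B),$$
and $B_k$ spans a matching.

If $X$ contains a leaf, the same embedding shows that $e(B_k)=0$. Otherwise $\theta=1$, all degrees in $X$ equal $2$, and $Y$ contains two leaves with distinct neighbors. Mapping the other $k$ vertices of $Y$ to $A$ shows that $B_k$ cannot span two disjoint edges. In either case $e(B_k)\le\theta$. ∎

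#### Proof of Theorem 2

Suppose $T\not\subset G$ and $\mu\ge\mu(S)$. Put $f(y)=\sum_{v\in B}(d_{U_y}(v)-k)^+$. Clearly $f(y)\le2e(B)$. Also, with $W=U_y\cap B$, Lemma 7 for $P=A\cup W$ and Fact 3 give
$$f(y)\le(t-2)|W|+2e(W)\le6k|W|.$$
Use the first bound for $y\le k/\mu$ and the second for larger $y$. Since $\int_{k/\mu}^\infty|U_y\cap B|\,dy=R/\mu$, inequality (3) yields
$$\mu R\le2k\,e(B)+6kR.$$
Now $\mu\ge\sqrt{kN}>22k$ and $t/N\le5/499$. By Lemmas 6 and 9,
$$8D\le8R\le e(B)\le6.1D+\theta.$$
Hence $D=0$ and $e(B)\le\theta$, so $G\subset S$. As $S$ is connected and $\mu\ge\mu(S)$, we have $G=S$. ∎

### 3.3 Stability lemmas for the proof of Theorem 1

For a vertex $u$ of a graph $H$, let $m(u)$ be the largest size of a set $U\subset\Gamma(u)$ admitting an injection $\psi:U\to V(H)$ with $\psi(p)\in\Gamma(p)$ for all $p\in U$.

The next proof uses the standard scheme of cutting a tree into small pieces and embedding them in regular pairs; see [10] and [3].

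**Lemma 10.** *Let $0<\eta<1$ and let $n$ be sufficiently large. From every graph $G$ of order $n$ one can delete at most $\eta n^2$ edges so that the resulting graph $H$ has the following property. If $t\ge\eta n$ and some edge $u_1u_2$ of $H$ satisfies*
$$\frac t{m(u_1)}+\frac t{m(u_2)}\le2(1-\eta),$$
*with $m$ computed in $H$, then $G$ contains every tree of order $t$.*

*Proof.* Choose $\varepsilon\ll d_0\ll\eta$. Take an $\varepsilon$-regular partition with clusters $V_1,\dots,V_r$ of size $l$, where $1/\varepsilon\le r\le M(\varepsilon)$. Call $(i,j)$ *dense* if $(V_i,V_j)$ is $\varepsilon$-regular with density $d_{ij}\ge d_0$.

To form $H$, keep only the edges in dense pairs. Also, whenever a vertex of $V_i$ has more than $(d_{ij}+\varepsilon)l$ neighbors in $V_j$, delete its edges to $V_j$. At most $\eta n^2$ edges are lost.

Put $m_i=m(u_i)$, witnessed by $U_i$ and $\psi_i$. We may assume that $u_i\in V_i$ and $m_1\ge m_2$. Note that $m_2\ge\eta n/2$ and $t\le 2n$.

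*Cutting the tree.* Let $\gamma\ll1/M$. Root $T$, and choose at most $1/\gamma+1$ vertices, including the root, whose removal leaves components of order at most $\gamma t$. For each of them that differs in color from its nearest ancestor in this set, choose its parent as well. Call all chosen vertices *seeds*, and the remaining components *shrubs*. The seeds adjacent to any one shrub have the same color.

Name the color classes $C_1,C_2$, and say that a shrub has *type $i$* if its adjacent seeds lie in $C_i$. In such a shrub, call the vertices in $C_i$ *even* and the others *odd*. Let $a_i$ and $b_i$ count the odd and even vertices of type $i$. Choose the names so that $a_1+b_1\ge a_2+b_2$. Then
$$\frac{a_1+b_1}{m_1}+\frac{a_2+b_2}{m_2}\le1-\eta.$$
So each $V_j$ contains five disjoint sets $O_j^1,O_j^2,E_j^1,E_j^2,W_j$ with
$$|O^i_j|\ge(a_i/m_i+\eta/6)l,\qquad |E^i_j|\ge(b_i/m_i+\eta/6)l,\qquad |W_j|\ge\eta l/6.$$

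*The embedding.* For a dense pair $(i,j)$ and $U\subset V_j$ with $|U|\ge\varepsilon l$, call a vertex of $V_i$ *typical* to $U$ if it has at least $(d_{ij}-\varepsilon)|U|$ neighbors there in $G$. All but at most $\varepsilon l$ vertices are typical.

For $i=1,2$, let $W_i'$ consist of the vertices of $W_i$ that are typical to $O_j^i$ for all but at most $\sqrt\varepsilon r$ dense pairs $(i,j)$. Then $|W_i\setminus W_i'|\le\sqrt\varepsilon l$.

Embed $T$ from the root down, one seed or one whole shrub at a time. A seed in $C_i$ goes to a vertex of $W'_i$ typical to $W'_{3-i}$.

Suppose a shrub of type $i$ has its parent seed at $w$. Choose $p$ uniformly among the vertices of $U_i$ lying in clusters $V_j$ for which $w$ is typical to $O^i_j$. There are at least $m_i-\sqrt\varepsilon n$ choices. If $p\in V_j$ and $\psi_i(p)\in V_{j'}$, assign the odd vertices of the shrub to $O^i_j$ and its even vertices to $E^i_{j'}$.

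Stop if more than
$$(d_{ij}a_i/m_i+2\varepsilon^{1/3})l\qquad\text{or}\qquad(b_i/m_i+2\varepsilon^{1/3})l$$
vertices have been assigned to some $O_j^i$ or $E^i_j$, respectively.

Given the past, a particular $j$ is chosen with probability at most $(d_{ij}+\varepsilon)l/(m_i-\sqrt\varepsilon n)$, and a particular $j'$ with probability at most $l/(m_i-\sqrt\varepsilon n)$. The squares of the shrub orders sum to at most $\gamma t^2$. By Azuma's inequality, with positive probability we never stop.

As long as we have not stopped, $w$ has at least $d_0\eta l/7$ unused neighbors in $O^i_j$. The unused parts $O'\subset O^i_j$ and $E'\subset E^i_{j'}$ have size at least $\eta l/7$. Embed the shrub greedily, making its odd vertices typical to $E'$ and $W_i'$, and its even vertices typical to $O'$. The parent of a seed in $C_i$ is then always typical to $W_i'$.

So each step, for shrubs and seeds alike, offers at least $d_0\eta l/8$ candidates. At most $2\varepsilon l+\gamma t+O(1/\gamma)$ of them are atypical or occupied, and the embedding can be completed. ∎

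From now on we consider sequences of graphs and trees with $k\to\infty$ and $n=O(k)$. We pass to subsequences freely, and the conclusions of the lemmas are understood along a subsequence.

Call $G$ *nearly split* if $n\ge3k-o(k)$ and $G$ differs from a copy of $S_{n,k}$ in $o(k^2)$ edges. For such $n$, the unit Perron vector $y$ of $S_{n,k}$ has entries $\Theta(k^{-1/2})$, and those on the clique are at least $2-o(1)$ times the others. All other eigenvalues of $S_{n,k}$ are nonpositive, which gives the following.

$(\ast)$ *A nonnegative unit vector whose quadratic form on $S_{n,k}$ is at least $\mu(S_{n,k})-o(k)$ lies within distance $o(1)$ of $y$.*

**Lemma 11.** *Suppose $T\not\subset G$, $n\le3k+o(k)$ and $\mu(G)\ge2k$. Then $\mu(G)=2k+o(k)$, and $G$ is nearly split or has a subgraph of minimum degree at least $t-o(t)$.*

*Proof.* Apply Lemma 10 with $\eta\to0$ slowly, and work in the resulting graph $H$. Put $\mu=\mu(H)=\mu(G)-o(k)$. Every edge $zz'$ satisfies
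$$\frac\mu{m(z)}+\frac\mu{m(z')}\ge\frac\mu k-o(1)\ge2-o(1).\tag{4}$$
Let $\alpha$ be the independence number of $H$, and let $a=\lim\alpha/\mu$.

If $a\ge1$, deleting $o(k^2)$ further edges gives a subgraph $H'$ of $S_{n,k}$. Hence
$$2k-o(k)\le\mu(H')\le\mu(S_{n,k})\le2k+o(k),$$
so $n=3k+o(k)$ and $\mu(G)=2k+o(k)$. By $(\ast)$, the quadratic forms of $y$ on $H'$ and on $S_{n,k}$ differ by $o(k)$. Thus only $o(k^2)$ edges are missing from $H'$, and $G$ is nearly split.

Assume now that $a<1$. Let $x$ be a Perron vector of $H$ with largest entry $x_u=1$. By the defect form of Hall's theorem,
$$m(z)=\min_{I\subset\Gamma(z)}\big(|\Gamma(z)\setminus I|+|\Gamma(I)|\big).$$
Replacing $I$ by $I\setminus\Gamma(I)$ does not increase this expression, so some minimizer $I$ is independent. For it, $\mu x(I)\le\alpha x(\Gamma(I))$. With $C=\Gamma(z)\setminus I$ and $C'=\Gamma(I)$, we obtain
$$m(z)=|C|+|C'|,\qquad\mu x_z\le x(C)+(\alpha/\mu)\,x(C').\tag{5}$$

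Let $v$ be a neighbor of $u$ with largest entry, and let $W=\{z:x_z>x_v\}$. Write $\rho,w,m_u,m_v$ for the limits of $x_v$, $|W|/\mu$, $m(u)/\mu$, $m(v)/\mu$. Since $W\cap\Gamma(u)=\emptyset$ and $d(u)\ge\mu/x_v$, the number $b=1/\rho-1\ge 0$ satisfies $b+w\le1/2$.

We claim that $b=0$. Suppose $b>0$. We shall use the bound $x(U)\le x_v|U|+(1-x_v)|U\cap W|$, and the fact that for $p>0$ and $0\le q<1$,
$$q(1+2p)<p\quad\Longrightarrow\quad\frac1{1+p}+\frac1{1-q}<2.$$

If $a\le\rho$, then (5) gives $m_u\ge1+b$ and $m_v\ge1-bw$. Since $w(1+2b)<1$, this contradicts (4).

If $a>\rho$, we first show that $w\le1/4$. Otherwise $a>\rho>4/5$. In the limit, the entries on a maximum independent set are at most $3/2-a<\rho$, so this set avoids $W$. The eigenvalue equation at $u$ then gives
$$1\le a(3/2-a)+\rho(3/2-a-w)\le a(11/4-2a)\le121/128,$$
which is false.

Now (5) gives $m_u\ge1+b(1-w)$ and $m_v\ge1-2bw$. Since $w\le1/4$ and $bw\le1/16$, we have $3w+4bw(1-w)<1$. This again contradicts (4), and the claim follows.

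Thus $x_v\to1$. By (5), $m(z)\ge\mu x_z$ for all $z$. Applying (4) to $uv$ gives $\mu=2k+o(k)$.

It remains to find the subgraph. For $\varepsilon>0$, let $K_\varepsilon$ be the set of non-isolated vertices in the graph induced by $\{z:x_z\ge1-\varepsilon\}$. It contains $u$. If $\varepsilon'$ is small and $z\in K_{\varepsilon'}$, then (4) gives $m(z)\le(1+2\varepsilon')\mu$. So the sets in (5) satisfy
$$(|C|-x(C))+(1-\alpha/\mu)|C'|\le3\varepsilon'\mu.$$
Consequently, if $\varepsilon'$ is small enough in terms of $\varepsilon$ and $a$, every vertex of $K_{\varepsilon'}$ has at least $(1-\varepsilon)\mu$ neighbors in $K_\varepsilon$.

Fix $\varepsilon$ and an integer $r>2/\varepsilon$. Choose $\varepsilon_0<\dots<\varepsilon_r=\varepsilon$ with consecutive terms related in this way. Some $i<r$ satisfies $|K_{\varepsilon_{i+1}}\setminus K_{\varepsilon_i}|\le\varepsilon\mu$. Then $K_{\varepsilon_i}$ induces a graph of minimum degree at least $(1-2\varepsilon)\mu$. Finally, let $\varepsilon\to0$ slowly. ∎

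For larger $n$ we use the vertex deletion procedure of [9].

**Lemma 12.** *If $T\not\subset G$, $\lim n/k>3$ and $\mu(G)\ge\mu(S_{n,k})$, then $G$ is nearly split.*

*Proof.* Put $G_n=G$. Obtain $G_{i-1}$ from $G_i$ by deleting a vertex with the least entry $\sigma_i$ in a unit Perron vector. Write $\mu_i=\mu(G_i)$, and consider $3k\le i\le n$.

Suppose that $\mu_i\ge(2+\varepsilon)k$ for a fixed $\varepsilon>0$. Then $G_i$ has $\Omega(k)$ vertices of degree at least $(2+\varepsilon/2)k$, because deleting $o(k)$ vertices changes $\mu_i$ by $o(k)$. So Fact 4 gives, uniformly for such $i$,
$$\delta(G_i)\le k+o(k).\tag{6}$$

Let $g(i)$ be the positive root of $g^2-kg=k(i-k)$. The function $g$ is concave, $g(3k)=2k$, and
$$s(i):=\frac{g'(i)}{g(i)}=\frac1{g(i)^2/k+i-k}=\Theta(1/k).$$
Put $\phi_i=\mu_i/g(i)$. Then $\phi_n\ge1-o(1)$, and Fact 5 gives
$$\log\phi_{i-1}\ge\log\phi_i+s(i)-\sigma_i^2-O(k^{-2}).$$

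Suppose that, for some small fixed $\varepsilon>0$, we have $\sigma_i^2\le(1-\varepsilon)s(i)$ during the first $\varepsilon k$ deletions. Then $\phi_i$ rises above $1+\varepsilon'$ for a fixed $\varepsilon'>0$. Whenever $\phi_i\ge1+\varepsilon'$, Fact 5 and (6) give $s(i)-\sigma_i^2=\Omega(1/k)$, so $\phi_{i-1}\ge\phi_i$. Hence $\mu_{3k}\ge2(1+\varepsilon')k$, contrary to Lemma 11.

So some $i=n-o(k)$ satisfies $\sigma_i^2\ge(1-o(1))s(i)$. Work in $G_i$, with its unit Perron vector $x$, and put $g=g(i)$. As $\mu_i\ge g-o(k)$, (6) gives a set $A'$ of size $k+o(k)$ containing the neighborhood of some vertex. Thus $x(A')\ge\mu_i\sigma_i$.

Let $z$ equal $g/k$ on $A'$ and $1$ elsewhere. Then
$$\|z\|^2=\frac{1+o(1)}{s(i)},\qquad\langle x,z\rangle\ge\Big(\frac{g\mu_i}k+i-|A'|\Big)\sigma_i\ge(1-o(1))\|z\|.$$
So $z/\|z\|$ is within $o(1)$ of $x$, and the Cauchy–Schwarz inequality gives
$$\sum_v|z(\Gamma(v))-\mu_iz_v|=o(k^2).$$

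The entries of $z$ sum to $g^2/k+o(k)$, while $\mu_iz_v\ge g^2/k-o(k)$ on $A'$. Hence $\mu_i=g+o(k)$, and only $o(k^2)$ non-edges meet $A'$. Outside $A'$ we have $\mu_iz_v=z(A')+o(k)$, so only $o(k^2)$ edges avoid $A'$. Thus $G$ is nearly split. ∎

### 3.4 Embedding lemmas for the proof of Theorem 1

Call $L\subset V(T)$ *scattered* if $|L|=\Omega(t)$, its vertices have degree at most $2$ and pairwise distance at least $4$, and their neighbors have degree $O(1)$. We need a form of the familiar alternative between leaves and bare paths; compare [7].

**Lemma 13.** *One of the following holds:*

*(i) $T$ has a scattered set of leaves within one color class;*

*(ii) $T$ has $\Omega(t)$ disjoint paths, each consisting of ten vertices of degree $2$;*

*(iii) $T$ has $o(t)$ non-leaves.*

*In case (ii), one middle vertex from each path, chosen in $X$, gives a scattered set.*

*Proof.* Suppose $\Omega(t)$ vertices are adjacent to leaves. Then at least half of them have bounded degree. Taking one leaf at each of these, and keeping the more frequent color, gives (i).

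Otherwise the tree induced by the non-leaves has $o(t)$ leaves, so its vertices of degree at least $3$ have total degree $o(t)$. Delete from it these vertices and all neighbors of leaves of $T$. What remains is $o(t)$ paths whose vertices have degree $2$ in $T$. Hence (ii) or (iii) holds. ∎

Graphs of minimum degree close to $t$ were treated under other hypotheses in [5] and [11]. We need a spectral version.

**Lemma 14.** *If $n\le3k+o(k)$, $\mu(G)>t-2$, and $G$ has a subgraph of minimum degree at least $t-o(t)$, then $T\subset G$.*

*Proof.* Let $\delta(G[K_0])\ge t-\xi t$, where $\xi\to0$ and $\xi\ge t^{-1/2}$. Put $\mu=\mu(G)$, and let $x$ be a Perron vector with largest entry $1$. Its entries sum to at least $\mu$, so $\mu x_v\ge\mu-(n-d(v))$. In particular, $x_v\ge1/3$ on $K_0$.

**Case 1: $T$ has $o(t)$ non-leaves.**

Let $s\ge1$ be the number of vertices of degree at least $t-1$. From $\sum_v(d(v)-\mu)x_v=0$ we get
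$$\sum_{v\in K_0}(t-2-d(v))^+\le3sn\le5st.$$
So at most $t/100$ vertices of $K_0$ have degree below $t-502s$.

Choose a set $H$ of $h=\min\{s,\lceil\xi t\rceil\}$ vertices of degree at least $t-1$. Remove from $K_0$ both $H$ and the vertices of degree below $t-502s$, and call the rest $K'$. Each vertex of $K'$ has degree at least $t-502h$ and has at least $0.98t$ neighbors in $K'$. Each vertex of $H$ has at most $0.51t$ non-neighbors, and hence at least $0.4t$ neighbors in $K'$.

Root $T$ at a leaf. The vertices with at least $2000$ leaf children carry $t-o(t)$ leaves. For some residue modulo $3$, those whose depth has that residue carry at least $t/4$ leaves. Call them *special*. The parent and grandparent of a special vertex are not special.

Embed the root and the non-leaves greedily in $K'$, with the following exception. A vertex with special children has at least $0.97t$ possible images in $K'$. By averaging, one of them is adjacent to at least $40\%$ of the unused vertices of $H$. Choose it, and at once map as many of its special children as possible to these neighbors.

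In the end, either all special vertices lie in $H$, or at least $0.4h$ of them do. So at least $\min\{t/4,800h\}\ge502h$ leaves have their parents in $H$. The degree bound on $K'$ now lets us embed all other leaves. We embed these last leaves afterwards, using that the degrees in $H$ are at least $t-1$.

By Lemma 13, we may now assume that $T$ has a scattered set $L$.

**Case 2: $\lim|K_0|/t>1$.**

Repeated use of Lemma 8 with $m=\lceil t/8\rceil$ covers $T$ by at most nine subtrees of order at most $t/4+1$. One of them, $T_0$, contains a set $L_0$ of $q=\lfloor|L|/9\rfloor$ vertices of $L$. A random $q$-set $U\subset K_0$ satisfies, with high probability,
$$d_{K_0\setminus U}(v)\ge(1-q/|K_0|)t-o(t)\ge t-q\qquad(v\in K_0).$$

Map $L_0$ bijectively to $U$, and embed the rest of $T_0$ in $K_0\setminus U$ from a root down. Each new vertex must be adjacent to at most two prescribed vertices. These have at least $t/2-o(t)$ common neighbors in $K_0$, so this is possible. The displayed bound then lets us finish $T$ greedily in $K_0\setminus U$.

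**Case 3: $|K_0|=t+o(t)$.**

Shrinking $K_0$ and increasing $\xi$, we may assume that $t-\xi t\le|K_0|\le t$ and that each vertex of $K_0$ misses at most $\xi t$ vertices of $K_0$. Fix $\beta>0$ with $|L|\ge10\beta t$.

Enlarge $K_0$ to a set $K$ by adding vertices with at least $\sqrt\xi\,t$ neighbors in $K_0$, until $|K|=t$ or there are no more. Put $g=t-|K|\le\xi t$ and $O=V(G)\setminus K$. Let $K'$ consist of the vertices of $K$ that miss at most $\beta t$ vertices of $K_0$.

Suppose $g\ge1$. Each vertex of $O$ has $o(t)$ neighbors in $K$, and $|O|\le t/2+o(t)$. The eigenvalue equation at a largest entry in $O$ shows that $x_v=o(1)$ uniformly on $O$. Summing the eigenvalue equations over $K$, we obtain
$$\begin{aligned}(g-1)x(K)&<(\mu-|K|+1)x(K)\\&=\sum_{v\in O}d_K(v)x_v-\sum_{v\in K}(|K|-1-d_K(v))x_v\\&\le o(1)\big(e(K',O)+n|K\setminus K'|\big)-\tfrac13\beta t|K\setminus K'|\\&\le o(1)\,e(K',O).\end{aligned}$$

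If $g=1$, it follows that there is an edge between $K'$ and $O$. Fix one.

If $g\ge2$, it follows that $e(K',O)/(gt)\to\infty$. A maximal family of $q$ disjoint three-vertex paths with centers in $O$ and ends in $K'$ satisfies $e(K',O)\le(3q+1)n$. So we can fix $2g$ such paths.

For any $g\ge0$, random selection gives a set $W\subset K_0$ with $|W|\le\beta t$, avoiding the fixed edge or paths, in which every vertex of $K\setminus K_0$ has $\Omega(\sqrt\xi\,t)$ neighbors.

Let $K^*$ consist of the vertices of $K_0\setminus W$ outside the fixed edge or paths. If $g\ge2$, keep only those adjacent to both ends of more than half of the paths; this discards at most $4\beta t$ vertices. Every vertex of $K'$ has at least $t-6\beta t-o(t)$ neighbors in $K^*$.

Root $T$ at an end of a longest path, and let $p$ be the neighbor of the root. Since $p$ has only one non-leaf neighbor, at most one vertex of $L$ is within distance $2$ of $p$. Remove any such vertex from $L$. Choose $L_1\subset L$ of size $g$ if $g\ge2$, and let $L_1=\emptyset$ otherwise.

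First embed the forest $T-(L\setminus L_1)$ greedily in $K^*$, with two exceptions:

- If $g=1$, map the root and $p$ onto the fixed edge, with the root in $O$.
- Map each $z\in L_1$, with its neighbors, into an unused fixed path whose ends are adjacent to the image of the grandparent of $z$. The vertex $z$ goes to the center.

The forest has at most $t-10\beta t+o(t)$ vertices, so this succeeds. It uses exactly $g$ vertices of $O$.

Next, for each unused $w\in K\setminus K_0$, map a new vertex $z\in L\setminus L_1$ to $w$, and move the neighbors of $z$ into $W$. Each such neighbor must be adjacent to $w$ and to $O(1)$ vertices of $K_0$. So it has $\Omega(\sqrt\xi\,t)-O(\xi t)>0$ available images.

The unembedded vertices of $L$ and the unused vertices of $K$ now form two sets of the same size $\Omega(t)$, and the latter lies in $K_0$. Each unembedded vertex is incompatible with at most $2\xi t$ unused vertices. Each unused vertex is incompatible with at most $\xi t$ unembedded ones, since their neighborhoods are disjoint. Hall's theorem completes the embedding. ∎

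**Lemma 15.** *If $G$ is nearly split, $T\not\subset G$ and $\mu(G)\ge\mu(S)$, then $G=S$.*

*Proof.* We use the notation (2). By $(\ast)$, the set $A$ differs from the clique of the approximating split graph in $o(k)$ vertices, so we may take that clique to be $A$.

Choose $\xi\to0$, with $\xi\ge k^{-1/2}$, so that all but at most $\xi k$ vertices lie in at most $\xi k$ of the pairs on which the two graphs differ. Let $A_0\subset A$ and $B_0\subset B$ consist of these non-exceptional vertices. Put $\gamma=\sqrt\xi$ and
$$P=\{v:d_{B_0}(v)\ge\gamma k\},\qquad Q=V(G)\setminus P,\qquad j=k-|P|.$$
Then $A_0\subset P$, $B_0\subset Q$ and $|j|\le\xi k$. Also, $G[Q]$ has maximum degree at most $2\gamma k$.

Let $Q_0$ consist of the vertices of $Q$ that miss at most $\sqrt\gamma k$ vertices of $A$, and let $F=G[Q_0]$. Every vertex of $Q\setminus Q_0$, whether in $A$ or in $B$, lies in more than $\sqrt\gamma k$ of the missing edges counted by $D$. Hence
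$$e(Q)\le e(Q_0)+o(D).\tag{7}$$

Every vertex cover of $T$ has more than $0.9k$ vertices. Otherwise we could enlarge one to size $\lfloor0.9k\rfloor$ and embed $T$ greedily, with the cover in $A_0$ and the rest in $B_0$. In particular, $|X|>0.9k$, and (i) or (ii) of Lemma 13 holds.

**Claim 1.** *We have $j\ge-1$. The matching number of $F$ is $0$ if $j=-1$, at most $\theta$ if $j=0$, and at most $4j+1$ if $j\ge1$.*

We first find $Z\subset V(T)$ with $|Z|\le|P|$ such that the edges not covered by $Z$ form a matching of size at most $q$, with $q$ as in the table. The number $p$ will be used afterwards.

| | $j\le-2$ | $j=-1$ | $j=0$ | $j\ge1$ |
|---|---|---|---|---|
| $q$ | $0$ | $1$ | $1+\theta$ | $2j+2$ |
| $p$ | $0$ | $1$ | $1+\theta$ | $4j+2$ |

In case (i), take a centroid $z$ of $T$ with respect to the scattered leaves. Divide the components of $T-z$ into two groups $T',T''$, each containing $\Omega(k)$ of these leaves. The vertex covers
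$$\{z\}\cup(X\cap T')\cup(Y\cap T'')\qquad\text{and}\qquad\{z\}\cup(Y\cap T')\cup(X\cap T'')$$
have total size $t+1$, so one has size at most $k+1+\theta$. It contains $\Omega(k)$ of the leaves without their neighbors. Remove $(j+1+\theta)^+$ such leaves to obtain $Z$.

In case (ii), start with $X$. In each of $(j+1)^+$ of the paths, take a subpath $y_0x_1y_1x_2y_2$ with $x_1,x_2\in X$, and replace $x_1,x_2$ by $y_1$. When $j=\theta=0$, use a different choice: take $X$ if $|X|\le k$, and $X$ minus a leaf otherwise. Such a leaf exists because the degrees in $X$ sum to $2k+1$.

In both cases $Z$ contains a scattered set $L$ whose neighbors lie neither in $Z$ nor in an uncovered edge. We may assume that $|L|\le k/100$.

If the claim fails, $F$ has a matching $M$ with $p$ edges. Let $A_1$ consist of the vertices of $A_0$ adjacent to both ends of more than half of these edges, and hence of at least $q$ of them. If $p=0$, let $A_1=A_0$. Then $|A_0\setminus A_1|\le4\sqrt\gamma k$, so every vertex of $A_0\cup Q_0$ has $k-o(k)$ neighbors in $A_1$.

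By random selection, choose $W\subset B_0\setminus V(M)$ of size $\lfloor k/10\rfloor$ in which every vertex of $P$ has $\Omega(\gamma k)$ neighbors. Embed $T-L-\Gamma(L)$ greedily as follows:

- The vertices of $Z\setminus L$ go to $A_1$. There are at most $k-\Omega(k)$ of them.
- Each uncovered edge goes to an unused edge of $M$. Its upper end has its parent, if any, in $Z\setminus L$, so the definition of $A_1$ provides a suitable edge.
- All other vertices go to $B_0\setminus(W\cup V(M))$. This set has at least $1.9k-o(k)$ vertices, and at most $1.1k+o(k)$ are needed, since $|Z|+q>0.9k$.

Map $L$ injectively to unused vertices of $P$. Each vertex of $\Gamma(L)$ has $O(1)$ neighbors, all mapped to $P$ and at most one mapped outside $A_0$. At most $2\xi k$ of these vertices have a neighbor mapped outside $A_0$. Embed them first in $W$, where each has $\Omega(\gamma k)-O(\xi k)$ choices. Each of the others has $|W|-O(\xi k)>2|L|$ suitable images in $W$. Thus $T\subset G$, and this contradiction proves Claim 1.

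Call a vertex *full* if it is adjacent to all of $A$.

**Claim 2.** *If there are at least $\gamma k/5$ full vertices, then no $w\in B$ has two full neighbors.*

Suppose that $w$ has two. Since $|X|>0.9k$, at least $k/3$ vertices of $X$ have degree at most $2$. Let $L$ consist of $\lceil5\xi k\rceil$ of them. Map one vertex of $L$ to $w$, its neighbors to full neighbors of $w$, and the rest of $\Gamma(L)$ to other full vertices.

Embed the remainder of $T-L$ greedily, with $X\setminus L$ in $A_0$ and the rest in $B_0$. This is possible because $|X\setminus L|\le k-2\xi k$, $|Y|\le1.1k+3$, and the images of $\Gamma(L)$ are full. Finally, map the rest of $L$ to unused vertices of $A$. This gives $T\subset G$ and proves Claim 2.

We now apply Lemma 6. Vertices of $Q$ have degree at most $k+o(k)$. By (3) and $\mu\ge2k-o(k)$,
$$\mu x_v\le k+o(k),\qquad x_v\le1/2+o(1)\qquad(v\in Q).\tag{8}$$

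*First, $A\subset P$.* Suppose that $i=|A\cap Q|\ge1$. Then $D\ge i(N-o(k))$, and by the choice of $A$, (8) also holds throughout $B$. We have $|B\cap P|=i-j$, so $-1\le j\le i$. Claim 1 and the degree bound in $Q$ give $e(Q_0)=o(ik)$.

Since $|P|\le k+1$, we have $x(P)\le k+1/2+o(1)$. For $v\in B\cap Q$ use $\mu x_v\le x(P)+d_Q(v)$, and for $v\in B\cap P$ use (8). Together with (7), this gives
$$D\le R\le(1/2+o(1))N+o(ik)+o(D),$$
a contradiction. Hence $A\subset P$ and $j\in\{-1,0\}$.

*Second, $P=A$.* Otherwise $P=A\cup\{w\}$, and $F$ has no edges. Let $f$ be the number of full neighbors of $w$. Then $D\ge d_Q(w)-f$. On the other hand, (8) gives $\mu x_w-k\le(1/2+o(1))d_Q(w)$. Applying (3) and (7) on $Q$, we get
$$D\le R\le(1/2+o(1))d_Q(w)+f+o(D).$$
So $f\ge(1/4-o(1))d_Q(w)\ge\gamma k/5$, contrary to Claim 2.

*Finally, $G=S$.* Now $Q=B$, and by Claim 1,
$$D\le R\le2e(B)\le o(k)+o(D).$$
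So all but $o(k)$ vertices of $B$ are full, and Claim 2 applies.

By Claim 1, either $F$ has no edges, or $\theta=1$ and its edges form a star or a triangle. By Claim 2, at most one leaf of the star, or one vertex of the triangle, is full. Also, each $v\in B\setminus Q_0$ satisfies $d_B(v)<k-d_A(v)$. Therefore we can assign all but at most $\theta$ edges of $G[B]$ to one of their ends, so that each $v$ receives at most $k-d_A(v)$ edges.

Replace the edges assigned to each $v$ by distinct missing edges from $v$ to $A$. The result is a subgraph of a copy of $S$ with clique $A$, and the quadratic form of $x$ has not decreased. Since $\mu\ge\mu(S)$, equality holds throughout, and $x$ is a Perron vector of $S$.

That vector is positive and is strictly larger on $A$ than on $B$. Hence no edge was replaced and no edge of $S$ is missing. So $G=S$. ∎

#### Proof of Theorem 1

Suppose that for arbitrarily large $k$ there are a graph $G\ne S$ and a tree $T\not\subset G$ with $\mu(G)>t-2$ and $\mu(G)\ge\mu(S)$. By Theorem 2, $n<500k$, so we may assume that $n/k$ converges.

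If the limit is at most $3$, then $G$ is nearly split by Lemmas 11 and 14. If the limit exceeds $3$, then $G$ is nearly split by Lemma 12. In either case Lemma 15 gives $G=S$, a contradiction. ∎

## 4 A conjecture

Our proof gives no useful value of $k_0$, and it leaves open the finitely many pairs with $k<k_0$ and $n<500k$.

**Conjecture 16.** *Theorem 1 holds with $k_0=1$.*

For paths, the values in (1) are correct for every $k$ and $n\ge t$. Indeed, [1] shows that $h_t(n)$ is the maximum of $t-2$ and the numbers $\mu(H_s)$, where
$$H_s=K_s\vee(K_{t-1-2s}\cup\overline K_{n-t+s+1}),\qquad 1\le s\le k.$$
For $\lambda=t-2+c$ with $c\ge0$, the eigenvalue equations show that $\mu(H_s)\le\lambda$ exactly when
$$n\le t-1-s+\lambda(\lambda+1)\Big(\frac1s-\frac1{2s+c}\Big).$$
The right side decreases in $s$, and $H_k=S$. Hence $h_t(n)=\max\{t-2,\mu(S)\}$.

For the analogous question on graphs with no $k+1$ disjoint edges, the change from $K_{2k+1}$ to $S_{n,k}$ at $n=3k+2$ was found by Feng, Yu and Zhang [6].
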